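\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Sharp limits for symmetry breaking and stable asymmetric solitons\\[2pt]
beyond the $\PT$ threshold in linearly coupled NLS equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We study two linearly coupled focusing NLS equations with the same harmonic trap and the same $\PT$-symmetric gain and loss. Earlier numerical work on this system found no stable asymmetric solitons above the $\PT$ threshold. We prove that they exist at weak coupling, and we find how far they persist. Let $\lambda$ be the coupling constant and $\Gamma$ the linear growth rate. Near a nondegenerate threshold we classify all solitons up to a power that does not depend on $\lambda$. If one overlap integral is positive, two universal constants appear as $\lambda\to0$. The supercritical symmetry-breaking bifurcation survives for $\Gamma<\sqrt3\,\lambda$, with an explicit critical power, and is absent for $\Gamma>\sqrt3\,\lambda$. Spectrally stable asymmetric solitons exist for $\Gamma<\sqrt7\,\lambda$, and do not exist for $\Gamma>\sqrt7\,\lambda$. We also obtain stable antisymmetric solitons, and a stable family that breaks the $\PT$ and inter-core symmetries together. All hypotheses are proved for the potential $x^2/2+iW_0\tanh(x/l)$ with small $l$, and for a class of localized gain-loss profiles.

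\section{Introduction}

When two identical self-focusing waveguides are coupled, a sufficiently strong beam concentrates in one of them. This symmetry-breaking bifurcation (SBB) is well understood in conservative couplers, both in free space and in a harmonic trap \cite{Wright,Chen,Malomed}. There is also a rigorous theory of its analogue in real double wells \cite{KKP}.

Balanced gain and loss add a second transition. The linear spectrum of a $\PT$-symmetric waveguide typically stays real up to a threshold, where two levels merge at an exceptional point (EP) and become complex \cite{review}. Small waves then grow, although nonlinearity can restore the balance \cite{Lumer}.

Song, Malomed and Yan \cite{SMY} brought the two transitions together by placing the same $\PT$-symmetric trap in both cores. They posed the problem of finding the critical power $P_{\rm cr}$ of the SBB as a function of the gain-loss strength $W_0$, and studied it numerically. They found a supercritical SBB, and observed that some symmetric ground-state (GS) solitons remain stable above the threshold. At the couplings used in their stability diagrams, $0.3\le\lambda\le0.6$, no asymmetric soliton was stable there. They set antisymmetric states aside as unstable.

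The closest analytical work is that of Nixon and Yang \cite{NY} on a single waveguide. By a multiple-scale expansion they derived a second-order amplitude equation near an EP. For one sign of its cubic coefficient, it predicts stable solitons above the threshold. The leading part of our reduced equation is its two-core version. Related expansions appear in \cite{ZK,ZKK}, and coupled $\PT$-symmetric dimers are studied in \cite{LKM}. Lyapunov--Schmidt reduction with an antilinear symmetry was developed for simple eigenvalues in \cite{DS}.

Here we analyse the model of \cite{SMY} near the threshold, with proofs for the full differential equations. In terms of the linear growth rate $\Gamma$, the results at weak coupling are the following.
\begin{itemize}
\item The critical power is $P_{\rm cr}\simeq(4\lambda/g)\big(2\lambda+\sqrt{3\lambda^2-\Gamma^2}\big)$, where $g$ is an overlap integral. At $\Gamma=\sqrt3\,\lambda$ the SBB meets a second pitchfork, and both disappear.
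\item Stable asymmetric solitons exist in the broken phase up to the sharp limit $\Gamma=\sqrt7\,\lambda$. They therefore outlast the stable symmetric GS solitons, which reverses the order seen at larger coupling in \cite{SMY}.
\item Antisymmetric solitons can be stable. They are joined to the symmetric ones by a stable family of twisted solitons, which keep only the product of $\PT$ and the exchange of cores. This is akin to symmetry breaking under partial $\PT$ symmetry in two dimensions \cite{Yang}.
\item There are no other small solitons near the EP.
\item For steep gain-loss profiles, we prove that the first threshold has the required structure and that $g>0$. For these profiles the results are unconditional.
\end{itemize}

Section 2 presents the model and the two spectral problems. Section 3 states and proves the classification, and Sec.~4 verifies its hypotheses for steep profiles. Section 5 interprets the results, and Sec.~6 discusses their scope.

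\section{The dual-core system near the $\PT$ threshold}

\subsection{The model and its stationary solutions}

The system is
\begin{equation}\label{model}
i\phi_z=H\phi-|\phi|^2\phi-\lambda\psi,\qquad
i\psi_z=H\psi-|\psi|^2\psi-\lambda\phi,\qquad
H=-\tfrac12\partial_x^2+\tfrac12x^2+iW_0w(x),
\end{equation}
with $\lambda>0$. The profile $w$ is real, odd and of bounded variation. This covers both profiles of \cite{SMY}, namely $\tanh(x/l)$ and $\sech(x/l)\tanh(x/l)$. The operator $H$ has domain $\cX=\{f\in H^2(\mathbb R):x^2f\in L^2\}$ and compact resolvent. It commutes with $\PT f(x)=\overline{f(-x)}$.

A soliton is a solution $(\phi,\psi)=Ue^{-i\mu z}$ with $\mu$ real and $0\ne U=(u,v)\in\cX^2$. It satisfies
\begin{equation}\label{stat}
(H-\mu-\lambda\tau_1)U=N(U),\qquad N(u,v)=(|u|^2u,|v|^2v),
\end{equation}
where $\tau_1,\tau_3$ denote Pauli matrices acting on the core index. Its power and asymmetry are
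\[
P=\|u\|^2+\|v\|^2,\qquad \theta=\big|\|u\|^2-\|v\|^2\big|/P .
\]
We call the soliton asymmetric if $\theta>0$. Equation \eqref{stat} is invariant under a constant phase, under $\PT$, under $u\leftrightarrow v$, and under
\begin{equation}\label{flip}
(u,v,\lambda)\mapsto(u,-v,-\lambda).
\end{equation}
We allow $\lambda\le0$ in the proofs.

\subsection{The linear spectrum and the exceptional point}

Stability involves infinitely many trap levels, so we need uniform control of the high ones. Decaying perturbations of the oscillator are treated in \cite{AM}. The next lemma needs no decay.

\begin{lemma}\label{high}
For each $K$ there are $n_0$ and $C$ with the following property. Let $W$ be real and odd, with total variation at most $K$. Let $H=-\frac12\partial_x^2+\frac12x^2+iW$, and let $n\ge n_0$ be an integer. Then the strip $n\le\re\kappa\le n+1$ contains exactly one eigenvalue of $H$. It is simple and real, and lies in the disc $|\kappa-n-\frac12|<\frac14$. On the strip outside this disc, $\|(H-\kappa)^{-1}\|\le C$. Exactly $n$ eigenvalues, counted with algebraic multiplicity, have $\re\kappa<n$.
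\end{lemma}

\begin{proof}
Suppose that the claims about the strip fail along a sequence $W_n$, $n\to\infty$. Identify the Hermite function of index $n+j$ with the basis vector $e_j$ of $\ell^2(\mathbb Z)$. Then $H-n-\frac12$ becomes $J+ib_n(Y_n)$, where $Je_j=je_j$, $b_n(y)=W_n(\sqrt{2n}\,y)$, and $Y_n=x/\sqrt{2n}$ acts by
\[
Y_ne_j=\tfrac12\sqrt{1+(j+1)/n}\;e_{j+1}+\tfrac12\sqrt{1+j/n}\;e_{j-1}.
\]
Extend $Y_n$ by zero to $j<-n$. This only adds the eigenvalues $j<-n$.

In the representation $e_j=e^{ij\alpha}$, the operators $Y_n$ converge to $Y=\cos\alpha$ on finite sequences, which form a common core. Since $Y$ has no eigenvalues, the spectral projections of $Y_n$ on intervals converge strongly \cite[Thms.~VIII.24, VIII.25]{RS}. Write $b_n$ as a difference of uniformly bounded monotone functions. By Helly's theorem these converge pointwise along a subsequence. Squeezing them between step functions gives $b_n(Y_n)\to b(Y)$ strongly, with $b$ odd. As $J$ has compact resolvent, $J+ib_n(Y_n)$ converges in the norm resolvent sense to
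\[
-i\partial_\alpha+ib(\cos\alpha)=e^{\Phi}(-i\partial_\alpha)e^{-\Phi},\qquad \Phi'=b(\cos\alpha).
\]
The function $\Phi$ is periodic because $b$ is odd. So the limit has spectrum $\mathbb Z$, with simple eigenvalues.

For large $n$ this gives one simple eigenvalue in the disc, and the resolvent bound for $|\im\kappa|\le K+1$. For larger $|\im\kappa|$ the bound follows from $|W_n|\le K$. The eigenvalue is real by $\PT$ symmetry. This is a contradiction.

Finally, deform $W$ to zero through $tW$. The spectrum stays in $\re\kappa\ge\frac12$, $|\im\kappa|\le K$, and never meets the line $\re\kappa=n$. This gives the count.
\end{proof}

Write $(f,h)=\int fh\,dx$, without conjugation. The operator $H$ is symmetric for this form. Its eigenspaces are one-dimensional, since the Wronskian of two eigenfunctions vanishes. Suppose that at $W_0=W_*$ the operator $H=H_*$ has a real eigenvalue $E_*$ of algebraic multiplicity two. Then there are $\PT$-symmetric functions $f_0,f_1$ with
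\[
(H_*-E_*)f_0=0,\qquad (H_*-E_*)f_1=f_0,\qquad \|f_0\|=1,\qquad f_1\perp f_0\ \text{ in }L^2 .
\]
The range of $H_*-E_*$ is $\{f:(f_0,f)=0\}$. Hence $(f_0,f_0)=0$ and $D=(f_0,f_1)\neq0$. Define the real numbers
\begin{equation}\label{coef}
\sigma=-\frac{(f_0,iwf_0)}{D},\qquad g=-\frac{(f_0,|f_0|^2f_0)}{D}.
\end{equation}
Up to normalization, these are the coefficients of the amplitude equation in \cite{NY}.

We call the threshold $W_*$ \emph{regular} if $\sigma>0$, $g\ne0$, and all other eigenvalues of $H_*$ are real, simple and larger than $E_*$. Put
\[
\nu=\mu-E_*,\qquad \beta=\sigma(W_0-W_*).
\]
The linear part of the reduction in Sec.~3.1 shows that the double eigenvalue splits into $E_*\pm\sqrt{-\beta}+O(\beta)$. Thus $\beta>0$ is the broken phase, and $\Gamma=\sqrt\beta$ is its growth rate to leading order. The coupling only shifts the linear eigenvalues by $\pm\lambda$.

\subsection{The linear-stability problem}

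Perturbing $U$ by $Fe^{-i\Omega z}+\bar Ge^{i\bar\Omega z}$ gives the Bogoliubov--de Gennes problem
\begin{equation}\label{bdg}
\cL\binom FG=\Omega\binom FG,\qquad
\cL=\begin{pmatrix}H-\mu-\lambda\tau_1-2|U|^2&-U^2\\ \bar U^2&-(\bar H-\mu-\lambda\tau_1-2|U|^2)\end{pmatrix}.
\end{equation}
Here $\bar H$ has the conjugate potential. Inside a block matrix, $U^2$ means $\operatorname{diag}(u^2,v^2)$, and similarly for $|U|^2$. As in \cite{SMY}, a soliton is \emph{stable} if all eigenvalues of $\cL$ are real.

The spectrum is always invariant under $\Omega\mapsto-\bar\Omega$. If $U$ is fixed by $\PT$ or by $\tau_1\PT$, it is also invariant under $\Omega\mapsto\bar\Omega$. Both symmetries preserve multiplicities. The vector $(U,-\bar U)$ lies in $\ker\cL$.

\section{Symmetry breaking and stability of nonlinear modes in the broken phase}

We fix the ratio $\gamma=\Gamma^2/\lambda^2$ and write
\begin{equation}\label{par}
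W_0=W_*+\gamma\lambda^2/\sigma,\qquad \beta=\gamma\lambda^2,\qquad \eps^2=\nu^2+\lambda^2,\qquad m=\eps^2+\beta .
\end{equation}

\begin{theorem}\label{main}
Let $W_*$ be a regular threshold, and fix $\gamma>0$ with $\gamma\ne3,7$. There are $P_0,\nu_0,\lambda_0>0$ such that, for all $0<\lambda<\lambda_0$, the solitons with $P<P_0$ and $|\nu|<\nu_0$ are described as follows. If $g<0$, there are none. If $g>0$, the list below is complete up to a constant phase and the exchange of cores. It involves analytic functions
\[
\nu_{1,2}(\lambda)=-\big(2\pm\sqrt{3-\gamma}\big)\lambda+O(\lambda^2)\quad(\text{only for }\gamma<3),\qquad \nu_3(\lambda)=O(\lambda^2).
\]
\begin{enumerate}
\item[(a)] For each $\nu$ there is one symmetric soliton, $u=v$. It is stable if and only if $\nu\ge\nu_3(\lambda)$, or $\gamma<3$ and $\nu_1(\lambda)\le\nu\le\nu_2(\lambda)$.
\item[(b)] For each $\nu$ there is one antisymmetric soliton, $u=-v$. It is stable if and only if $\nu\le\nu_3(-\lambda)$, or $\gamma<3$ and $\nu_2(-\lambda)\le\nu\le\nu_1(-\lambda)$.
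\item[(c)] If $\gamma>3$, there is one asymmetric soliton for each $\nu$, and this branch meets no other. If $\gamma<3$, there is one for each $\nu$ outside $[\nu_1(\lambda),\nu_2(\lambda)]\cup[\nu_2(-\lambda),\nu_1(-\lambda)]$, and the four endpoints are pitchforks. In both cases
\begin{equation}\label{Ptheta}
gP=m+O(\eps^3),\qquad \theta^2=1-16\nu^2\lambda^2/m^2+O(\eps).
\end{equation}
The pitchfork at $\nu_1(\lambda)$ is supercritical, with
\begin{equation}\label{Pcr}
P_{\rm cr}=\frac{4\lambda}{g}\Big(2\lambda+\sqrt{3\lambda^2-\sigma(W_0-W_*)}\Big)+O(\lambda^3).
\end{equation}
\item[(d)] If $\gamma<3$, all asymmetric solitons with $\nu<\nu_1(\lambda)$ or $\nu>\nu_1(-\lambda)$ are stable. If $3<\gamma<7$, all those with $\nu^2\ge32\lambda^2/(7-\gamma)$ are stable. If $\gamma>7$, every asymmetric soliton is unstable.
\item[(e)] There is one branch of twisted solitons, with $v=\PT u$, $\nu=O(\lambda^2)$ and
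\[
U=\lambda\sqrt{(1+\gamma)/g}\;(e^{i\vartheta/2},e^{-i\vartheta/2})f_0+O(\lambda^2),\qquad 0<\vartheta<\pi .
\]
It joins the symmetric branch at $\nu_3(\lambda)$ to the antisymmetric branch at $\nu_3(-\lambda)$. Along it $|u|^2$ is not even, and every soliton is stable.
\end{enumerate}
\end{theorem}

Since $\nu_0$ does not depend on $\lambda$, the stable branches in (d) reach powers that stay bounded away from zero as $\lambda\to0$. The rest of this section proves the theorem.

\subsection{Symmetric, asymmetric and twisted modes}

Equation \eqref{stat} reads
\begin{equation}\label{stat2}
(H_*-E_*)U=MU-i(\beta/\sigma)wU+N(U),\qquad M=\nu+\lambda\tau_1 .
\end{equation}
Multiply \eqref{stat} by $\bar U$, integrate, and use $\|u\|_\infty^2\le\|u\|\|u'\|$. For small $P$ this gives $\|U\|_{H^1}^2\le CP$. The equation then gives $\|U\|_{\cX}^2\le CP$. So solitons of small power are small in $\cX^2$.

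Write $U=|g|^{-1/2}(Af_0+\eta)$, with $A=(a_1,a_2)\in\mathbb C^2$ and both components of $\eta$ orthogonal to $f_0$. Project \eqref{stat2} on the range of $H_*-E_*$ by $f\mapsto f-(f_0,f)\bar f_0$. The implicit function theorem gives a unique small solution, real analytic in $(A,\nu,\lambda)$:
\[
\eta=MAf_1+O\big(|A|(|A|+\eps)^2\big).
\]
Now pair the right side of \eqref{stat2} with $f_0$ and multiply by $|g|^{1/2}/D$. For small solutions, \eqref{stat} is equivalent to
\begin{equation}\label{red}
R:=(M^2+\beta)A-\sgn(g)N(A)+O\big(|A|(|A|+\eps)^3\big)=0 .
\end{equation}
The reduction respects all symmetries of \eqref{stat}, with $\PT$ acting as $A\mapsto\bar A$.

Since $\gamma>0$, we have $M^2+\beta\ge c\,\eps^2$ for some $c>0$. If $g<0$, it follows that $\re(\bar A\cdot R)>0$ for small $A\ne0$, so there are no solitons. From now on let $g>0$.

Fix the phase so that $a_{1,2}=r\pm(\xi+i\zeta)$ with $r,\xi,\zeta$ real. Put $R_\pm=(R_1\pm R_2)/2$. Conjugation, exchange of cores and $A\mapsto-A$ fix the parity of $\re R_\pm$ and $\im R_\pm$ in each variable. Hence, exactly,
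\[
R_+=rk_0+ir\xi\zeta\,k_3,\qquad R_-=\xi k_1+i\zeta k_2,
\]
where the $k_j$ are real analytic functions of $(r^2,\xi^2,\zeta^2,\nu,\lambda)$. By \eqref{red}, $k_3(0)=-2$. Up to $O((|A|+\eps)^3)$,
\begin{align*}
k_0&=m+2\nu\lambda-r^2-3\xi^2-\zeta^2,\\
k_1&=m-2\nu\lambda-3r^2-\xi^2-\zeta^2,\\
k_2&=m-2\nu\lambda-r^2-\xi^2-\zeta^2 .
\end{align*}
Every small solution therefore has $r\xi\zeta=0$. The solutions with $r=0$ are antisymmetric, and follow from the symmetric ones by \eqref{flip}. Three cases remain. In each, we apply the implicit function theorem to the squared amplitudes, which gives existence, uniqueness and analyticity.

We use one elementary fact repeatedly.
\begin{quote}
$(*)$ Let a convergent real power series in $(\nu,\lambda)$ have lowest homogeneous part $h_0$. Near the origin, it has the sign of $h_0$ in any closed cone that contains no zero ray of $h_0$. Near a simple zero ray, it vanishes on exactly one analytic curve and changes sign there.
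\end{quote}
To see this, pass to polar coordinates and divide by $\eps^{\deg h_0}$.

\emph{Symmetric modes: $\xi=\zeta=0$.} The equation $k_0=0$ gives
\begin{equation}\label{sym}
r^2=(\nu+\lambda)^2+\beta+O(\eps^3)>0 .
\end{equation}

\emph{Asymmetric modes: $\zeta=0$, $r\xi\ne0$.} The equations $k_0=k_1=0$ give
\begin{equation}\label{asym}
4\xi^2=m+4\nu\lambda+O(\eps^3),\qquad 4r^2=m-4\nu\lambda+O(\eps^3).
\end{equation}
By \eqref{flip} and uniqueness, $r^2(\nu,\lambda)=\xi^2(\nu,-\lambda)$. A soliton exists exactly when both squares are positive. Now
\[
m+4\nu\lambda=(\nu+2\lambda)^2-(3-\gamma)\lambda^2 .
\]
This form is positive definite for $\gamma>3$, and has simple zero rays for $\gamma<3$. In the second case $(*)$ gives the curves $\nu_{1,2}$. On them $\xi^2$ has a simple zero, so they are pitchforks.

We have $gP=2(r^2+\xi^2)(1+O(\eps))$. By parity, $g(\|u\|^2-\|v\|^2)=4r\xi(1+O(\eps))\ne0$. This gives \eqref{Ptheta} and \eqref{Pcr}. Also $g\,\partial_\nu P=2\nu+O(\eps^2)<0$ for $\nu\le\nu_1$, so the power grows away from that pitchfork. This proves (c). The derivation of \eqref{Pcr} also applies for fixed $\gamma\le0$.

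\emph{Twisted modes: $\xi=0$, $r\zeta\neq0$.} Put $r+i\zeta=\varrho e^{i\vartheta/2}$. At $\lambda=0$ the cores decouple, and $R_j/a_j$ is one and the same real function of $|a_j|^2$. Since $|a_1|=|a_2|$, we get $k_0=k_2$ there. Therefore
\[
(k_0-k_2)/\lambda=4\nu+O(\varrho^2+\eps^2)
\]
is analytic. Setting it and $k_0$ to zero determines $\nu$ and $\varrho^2$ as analytic functions of $\lambda$ and $\cos\vartheta\in[-1,1]$:
\begin{equation}\label{tw}
\nu=O(\lambda^2),\qquad \varrho^2=(1+\gamma)\lambda^2+O(\lambda^3).
\end{equation}
The value of $\nu$ at $\vartheta=0$ defines $\nu_3(\lambda)$. The power balance in the first core gives
\[
W_0\int w|u|^2dx=\lambda\im\int\bar uv\,dx=-\frac{\lambda\varrho^2}{g}\sin\vartheta\,(1+O(\lambda))\neq0,
\]
so $|u|^2$ is not even. This completes the list of solitons. Each has $|A|=O(\eps)$, and is fixed by $\PT$ or by $\tau_1\PT$ for a suitable phase.

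\subsection{Reduction of the stability problem to a cubic}

Write $\cL=\cL_0+B$, where $\cL_0=\operatorname{diag}(H_*-E_*,\,E_*-\bar H_*)$ acts on both cores and $\|B\|=O(\eps)$. The operator $\cL_0$ has the eigenvalue $0$ with multiplicity eight. Its other eigenvalues are $\pm\Omega_j=\pm(E_j-E_*)$, where $E_j$ runs over the simple eigenvalues of $H_*$. Each of them occurs once per core.

By Lemma~\ref{high}, these points lie in disjoint discs with real centres and radii at most $\frac14$, outside which the resolvent of $\cL_0$ is uniformly bounded. For small $\eps$, the spectrum of $\cL$ lies in the same discs, with the same total multiplicities.

\begin{lemma}\label{outer}
For all the solitons above and small $\eps$, the eigenvalues of $\cL$ outside the central disc are real.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the disc containing $\Omega_j>0$. Let $Q_B$ be the Riesz projection of $\cL_0+B$ for this disc. The two eigenvalues in it are those of
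\[
Z(B)=(Q_0Q_BQ_0)^{-1}Q_0(\cL_0+B)Q_BQ_0\quad\text{on }\operatorname{Ran}Q_0 .
\]
As a basis of $\operatorname{Ran}Q_0$, place the normalized $\PT$-symmetric eigenfunction of $H_*$ in either core. The matrix $Z(B)-\Omega_j$ is holomorphic and bounded on a fixed ball of bounded operators $B$, uniformly in $j$. Its linear part is $Q_0BQ_0$.

Let $B_d$ be $B$ with the terms $\lambda\tau_1$ deleted and $U$ unchanged. Then $Z(B_d)$ is diagonal. Cauchy's estimate gives, uniformly in $j$,
\[
Z(B)=Z(B_d)-\lambda\tau_1+O(\lambda\eps).
\]
If $U$ is $\PT$-symmetric, then $Z(B)$ is a real matrix whose off-diagonal entries have a positive product. Its eigenvalues are therefore real.

For a twisted mode $\eps=O(\lambda)$, so $Z(B)=\Omega_j-\lambda\tau_1+O(\lambda^2)$. Its two eigenvalues have different real parts. They form a set invariant under conjugation, so both are real.
\end{proof}

For the central disc, repeat the elimination of Sec.~3.1 in \eqref{bdg}, using $f_0$ for $F$ and $\bar f_0$ for $G$. This gives an analytic $4\times4$ Schur complement $T=T_0+O((|\Omega|+|A|+\eps)^3)$, where
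\begin{equation}\label{T0}
T_0=\begin{pmatrix}(M+\Omega)^2+\beta-2|A|^2&-A^2\\-\bar A^2&(M-\Omega)^2+\beta-2|A|^2\end{pmatrix}.
\end{equation}
The zeros of $\det T$ are the eigenvalues of $\cL$, with their algebraic multiplicities. At $A=0$, $\eps=0$ we have $\det T=\Omega^8(1+O(\Omega))$. By Weierstrass preparation, the eight central eigenvalues are the roots of a monic polynomial with coefficients analytic in $(A,\bar A,\nu,\lambda)$. Its lowest homogeneous part is $\det T_0$.

The symmetries and the kernel vector of Sec.~2.3 show that, on each family, this polynomial equals
\[
s\,p(s),\qquad s=\Omega^2,
\]
with $p$ a real monic cubic. The coefficients are even in each of $r,\xi,\zeta$. So they are analytic in $(\nu,\lambda)$ on the families \eqref{sym} and \eqref{asym}, and in $(\lambda,\cos\vartheta)$ on the family \eqref{tw}. With Lemma~\ref{outer} we obtain the criterion:
\begin{center}
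\emph{a soliton is stable if and only if all three roots of $p$ are real and nonnegative.}
\end{center}
We write $p_0=s^{-1}\det T_0$ for the leading part of $p$, evaluated at the leading-order amplitudes. To compute it we use the identity, valid for $2\times2$ blocks,
\begin{equation}\label{block}
\det\begin{pmatrix}C_1&C_2\\C_3&C_4\end{pmatrix}
=\det C_1\det C_4+\det C_2\det C_3-\operatorname{tr}\big(\operatorname{adj}(C_1)\,C_2\operatorname{adj}(C_4)\,C_3\big).
\end{equation}

\subsection{Stability of symmetric and antisymmetric modes}

For $u=v$, the operator $\cL$ splits exactly into in-phase and out-of-phase parts, and the reduction applies to each. So $p=(s-s_0)q(s)$ with real analytic factors. Replacing $M$ by $\nu\pm\lambda$ in \eqref{T0} gives their leading parts:
\[
s_0\simeq4(\nu+\lambda)^2+2r^2,\qquad q(s)\simeq s^2-(4\eps^2+2r^2)s+8\nu\lambda(m+4\nu\lambda).
\]
One quarter of the discriminant of this quadratic is
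\[
4(\nu^2-\lambda^2)^2+4r^2(\nu-\lambda)^2+r^4 .
\]
Since $r^2\ge c\,\eps^2$, fact $(*)$ shows that $s_0>0$, and that $q$ has two real roots with positive sum. Stability is therefore equivalent to $q(0)\ge0$.

At $\lambda=0$ the phase of each core is free, so $q(0)=0$. Hence
\[
q(0)=\lambda\big[8\nu(m+4\nu\lambda)+O(\eps^4)\big].
\]
On the curves $\nu_{1,2}$ we have $k_1=0$, so $\partial_\xi U$ gives an out-of-phase kernel vector. On $\nu_3$ we have $k_2=0$, and $\partial_\zeta U$ gives one. By $(*)$, these curves are exactly the zeros of the bracket, and it changes sign across each. This proves (a). Replacing $\lambda$ by $-\lambda$ proves (b).

\subsection{Stability of asymmetric modes}

To leading order, \eqref{asym} gives $a_1^2+a_2^2=m$ and $a_1a_2=-2\nu\lambda$. So $d=a_1^2-a_2^2$ satisfies $d^2=m^2-16\nu^2\lambda^2$. In the variables $F\pm G$, the matrix $T_0$ has the blocks
\[
C_1=s-\tfrac m2+2\nu\lambda\tau_1-\tfrac{3d}2\tau_3,\qquad
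C_4=s+\tfrac m2+2\nu\lambda\tau_1-\tfrac d2\tau_3,\qquad C_2=C_3=2\Omega M .
\]
The terms of \eqref{block} are
\begin{gather*}
\det C_1=s^2-ms-2d^2,\qquad \det C_4=s(s+m),\qquad \det C_2\det C_3=16s^2(\nu^2-\lambda^2)^2,\\
\operatorname{tr}(\cdots)=4s\big[2\eps^2s^2-16\nu^2\lambda^2s+d^2(\nu^2-2\lambda^2)\big].
\end{gather*}
Therefore
\begin{equation}\label{cubic}
p_0(s)=s\big[(s-4\eps^2)^2-m^2\big]-2d^2(s+h),\qquad h=3\nu^2+(\gamma-3)\lambda^2 .
\end{equation}

At $\lambda=0$ this cubic has a double root. So the error terms need care when $\lambda\ll|\nu|$. At $\lambda=0$ we have $r^2=\xi^2$ and $W_0=W_*$. One core is then empty, and $\cL$ contains the block $H_*-\mu$, which has the double eigenvalue $-\nu$. Thus the exact cubic also has the double root $\nu^2$. Moreover $p$ is even in $\lambda$, by \eqref{flip}. It follows that, exactly,
\begin{equation}\label{split}
p(s)=(s-\nu^2)^2\big(s-s_3(\nu)\big)+\lambda^2\tilde p(s),\qquad s_3=6\nu^2+O(\nu^3),
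\end{equation}
where $\tilde p$ has analytic coefficients. Putting $s=\nu^2$ in \eqref{cubic} gives
\begin{equation}\label{test}
\tilde p(\nu^2)=20(7-\gamma)\nu^4-(13\gamma^2-22\gamma+77)\nu^2\lambda^2+2(1+\gamma)^2(3-\gamma)\lambda^4+O(\eps^5).
\end{equation}

\emph{Stability for $\gamma<7$.} It suffices to show that
\begin{equation}\label{signs}
p(0)<0,\qquad p(\nu^2)>0,\qquad p(4\eps^2)<0,
\end{equation}
because $p$ then has three distinct positive roots. The solitons named in (d) lie in the cone $\nu^2\ge4\lambda^2$ if $\gamma<3$. If $3<\gamma<7$, they lie in the cone $\nu^2\ge32\lambda^2/(7-\gamma)$, where also $\nu^2\ge8\lambda^2$. In both cones $h>0$.

The third inequality follows from $p_0(4\eps^2)=-4\eps^2m^2-2d^2(4\eps^2+h)$, since $d^2\ge-C\eps^5$ wherever the soliton exists.

For the first, $p_0(0)=-2d^2h$. If $\gamma>3$, this is negative on the whole cone. If $\gamma<3$, its only zero rays in the cone are simple, and are tangent to $\nu_1(\pm\lambda)$. On these curves $p(0)=0$ exactly, by Sec.~3.3. So $(*)$ gives $p(0)<0$ on the whole of both outer branches.

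For the second, we check that the quartic in \eqref{test} is positive on the closed cone. At $\lambda=0$ this is clear. For $0<\gamma<3$, the quartic is at least $80\nu^4-128\nu^2\lambda^2>0$. For $3<\gamma<7$, it is at least
\[
640\nu^2\lambda^2-560\nu^2\lambda^2-512\lambda^4\ge128\lambda^4 .
\]
By $(*)$, $p(\nu^2)=\lambda^2\tilde p(\nu^2)>0$. This proves \eqref{signs}.

\emph{Instability for $\gamma>7$.} At $\gamma=7$, the cubic \eqref{cubic} can be rewritten as
\[
p_0(s)=(s-\nu^2)^2(s-6\nu^2-8\lambda^2)-16\lambda^4(11s+24\nu^2+32\lambda^2).
\]
For $\gamma\ge7$, the quantities $m^2$, $d^2$ and $h$ are positive and nondecreasing in $\gamma$. So $p_0(s)$ is nonincreasing in $\gamma$ for $s\ge0$. Hence $p_0<0$ on $0\le s\le4\eps^2$, except at $\lambda=0$, $s=\nu^2$.

Use the variables $(s/\eps^2,\nu/\eps,\lambda/\eps)$, which range over a compact set. Near the excepted points, the first term of \eqref{split} is nonpositive, and $\tilde p<0$ by \eqref{test}. Away from them, $p$ has the sign of $p_0$ for small $\eps$. Thus $p<0$ on $[0,4\eps^2]$ whenever $\lambda>0$ and $\eps$ is small.

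The roots of $p$ have the sum $8\eps^2+O(\eps^3)$. If all were real and nonnegative, the smallest would lie in $[0,4\eps^2]$. So the soliton is unstable, and (d) is proved.

\subsection{Stability of twisted modes}

To leading order $\nu=0$ and $\varrho^2=(1+\gamma)\lambda^2$. The blocks of $T_0$ are $C_{1,4}=s-\varrho^2\pm2\lambda\Omega\tau_1$ and $C_{2,3}=-\varrho^2e^{\pm i\vartheta\tau_3}$. Identity \eqref{block} gives
\[
p_0(s)=s(s-b)^2-c,\qquad b=2\varrho^2+4\lambda^2,\qquad c=16\lambda^2\varrho^4\sin^2\vartheta .
\]
The discriminant is $c(4b^3-27c)$. Apply the inequality of arithmetic and geometric means to $\varrho^2,\varrho^2,4\lambda^2$. It gives $4b^3>27\cdot16\lambda^2\varrho^4$, strictly because $\gamma\ne3$. So the discriminant of $p_0$ and $-p_0(0)$ are positive for $|\cos\vartheta|<1$. As functions of $\cos\vartheta$, they have simple zeros at $\pm1$.

After division by $\lambda^{12}$ and $\lambda^6$, the exact discriminant and $-p(0)$ are $C^1$-close to these functions. At $\cos\vartheta=\pm1$ the soliton is symmetric or antisymmetric. There Sec.~3.3 shows that the exact discriminant is nonnegative and that $p(0)=0$. Both exact quantities are therefore positive for all $0<\vartheta<\pi$.

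So $p$ has three real roots. Its coefficients alternate in sign, so the roots are positive. This proves (e) and completes the proof of Theorem~\ref{main}. \qed

\section{The exceptional point for steep gain-loss profiles}

\begin{theorem}\label{steep}
Let $w_k$ be real odd profiles of uniformly bounded variation, with $w_k(x)\to\sgn x$ for every $x$. For all large $k$ there is a regular threshold $W_*$ with $g>0$, and the spectrum of $H$ is real and simple for $0\le W_0<W_*$.

In particular, statements (a)--(e) of Theorem~\ref{main} hold at the first $\PT$ threshold for $w=\tanh(x/l)$ with $l$ small. They also hold for $w=\sech(x/L)\tanh(x/l)$ with $l$ and $1/L$ small.
\end{theorem}

We first treat $w=\sgn x$, and then perturb it.

\subsection{The threshold for the step profile}

The decaying solution of $-\frac12f''+\frac12x^2f=\kappa f$ on $x>0$ is the parabolic cylinder function $D_{\kappa-1/2}(\sqrt2x)$. Its values at zero \cite[Sec.~12.2]{DLMF} and the reflection formula give
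\[
\Lambda(\kappa):=-\frac{f'(0)}{f(0)}=\frac{2\,\mathsf\Gamma(\frac34-\frac\kappa2)}{\mathsf\Gamma(\frac14-\frac\kappa2)}
=\frac{2\,\mathsf\Gamma(\frac34+\frac\kappa2)}{\mathsf\Gamma(\frac14+\frac\kappa2)}\tan\Big(\frac\pi4-\frac{\pi\kappa}2\Big),
\]
where $\mathsf\Gamma$ is Euler's function. With $f(0)=1$, Green's identity gives $\Lambda'=-2\int_0^\infty f^2dx$.

Let $E>0$ and $W_0>0$. Let $f$ be the solution of $Hf=Ef$ on $x\ne0$ that decays at both ends and has $f(0)=1$. It is an eigenfunction exactly when
\[
\Delta(E,W_0):=\Lambda(E+iW_0)+\Lambda(E-iW_0)=0 .
\]
The formula for $\Lambda'$ gives
\begin{equation}\label{Dder}
\Delta_E=-2(f,f),\qquad \Delta_{EE}=-4(f,\partial_Ef),\qquad \Delta_{W_0}=2(f,iwf).
\end{equation}
Take the argument of each factor of $\Lambda$, using the product formula for $\mathsf\Gamma$. This gives $\Delta=2|\Lambda|\sin(\Psi-\Theta)$, where
\begin{gather*}
\Theta=\arctan\frac{-\cos\pi E}{\sinh\pi W_0},\\
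\Psi=\sum_{j\ge0}(-1)^j\arctan\frac{W_0}{E+j+\frac12}=\int_S\frac{W_0\,dt}{(E+t)^2+W_0^2},
\end{gather*}
with $S=\bigcup_{j\ge0}I_j$ and $I_j=[2j+\frac12,2j+\frac32]$. As $0<\Psi<\pi/2$, the eigenvalue condition is $\Psi=\Theta$.

The function $\Psi$ is strictly decreasing in $E$. It is strictly increasing in $W_0$. Indeed,
\[
\partial_{W_0}\Psi=\re\sum_{j\ge0}\frac{(-1)^j}{E+iW_0+j+\frac12}
\]
is bounded and harmonic in $E>0$, with the positive boundary values $\pi/(2\cosh\pi W_0)$. Hence, on each $I_j$, the difference $\Psi-\Theta$ has a positive $W_0$-derivative. It is also positive at both endpoints, where $\Theta=0$.

At $E=1$, $W_0=0.6$, the bounds $3<\sinh(0.6\pi)<3.3$ give
\[
\Psi\le0.6\int_S\frac{dt}{(1+t)^2}=0.6\Big(2-\frac\pi2\Big)<0.26<0.29<\Theta .
\]
For large $W_0$ we have $\Psi>\Theta$ on $I_0$. So there is a unique $W_*>0.6$ at which $\min_{I_0}(\Psi-\Theta)=0$. The minimum is attained at an interior point $E_*$.

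Let $0<W_0\le W_*$. Since $\Theta$ has period $2$ in $E$, we have $\Psi-\Theta<0$ at $E_*+2j$ for $j\ge1$. If $W_0<W_*$, this also holds for $j=0$. Each such $I_j$ contains two distinct eigenvalues. At $W_0=W_*$ we have $\Delta=\Delta_E=0$ at $E_*$. Then $\partial_Ef\in\cX$ is a generalized eigenfunction, so $E_*$ is at least double.

By Lemma~\ref{high}, exactly $2n$ eigenvalues have real part below $2n$ when $n$ is large. So we have found all of them. For $W_0<W_*$ they are real and simple. At $W_*$ the eigenvalue $E_*$ is exactly double, and the others are real, simple and larger.

In particular $D\neq0$. At the minimum, $\Delta_{EE}\ge0$ and $\Delta_{W_0}>0$. By \eqref{coef} and \eqref{Dder},
\begin{equation}\label{Dneg}
D<0,\qquad \sigma=2\Delta_{W_0}/\Delta_{EE}>0 .
\end{equation}

We also need the bound $E_*\le\frac98$. At the EP we have $\Psi=\Theta$, $\Psi_E=\Theta_E$, and $0<\Theta<1/\sinh(0.6\pi)<\frac13$. If $E_*>\frac98$, then
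\begin{gather*}
|\Theta_E|=\pi\tan\big(\pi(E_*-1)\big)\sin\Theta\cos\Theta\ge\pi\tan\frac\pi8\cdot\frac{25}{27}\,\Theta>1.2\,\Theta,\\
|\Psi_E|\le\Psi\sup_{y\ge13/8}\frac{2y}{y^2+0.36}<1.1\,\Psi .
\end{gather*}
This is a contradiction. Thus
\begin{equation}\label{encl}
E_*\le\tfrac98,\qquad W_*^2>\tfrac13 .
\end{equation}

\subsection{The sign of the nonlinear coefficient}

On $x>0$, write the eigenfunction at the EP as $f=y_1+iy_2$ with $y_1,y_2$ real. It solves
\[
f''=(x^2-2E_*+2iW_*)f .
\]
$\PT$ symmetry gives $y_2(0)=y_1'(0)=0$. All integrals below are over $(0,\infty)$. Since $(f,f)=2\int(y_1^2-y_2^2)=0$, we can rescale so that $\int y_1^2=\int y_2^2=1$. Also $(f,|f|^2f)=2\int(y_1^4-y_2^4)$. By \eqref{Dneg}, the claim $g>0$ is equivalent to
\begin{equation}\label{goal}
\int y_1^4>\int y_2^4 .
\end{equation}

Put $X_j=\int x^2y_j^2$ and $K_j=\int(y_j')^2$. Three identities hold:
\begin{equation}\label{vir}
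K_1+K_2+X_1+X_2=4E_*,\qquad K_1-K_2=X_1-X_2,\qquad X_1+X_2=\frac{2E_*}{1+W_*^2}.
\end{equation}
The first is the real part of the equation tested against $\bar f$. The second is the real part of the integral of
\[
\big[xf'^2-x(x^2-2E_*+2iW_*)f^2+ff'\big]'=2(f'^2-x^2f^2).
\]
In both cases the boundary term is imaginary. For the third, let $\mathcal J=\im(\bar ff')$. Then $\mathcal J'=2W_*|f|^2$, so $\int x\mathcal J=-W_*(X_1+X_2)$. Now integrate
\[
\big[x|f'|^2-x(x^2-2E_*)|f|^2\big]'=|f'|^2-(3x^2-2E_*)|f|^2+4W_*x\mathcal J
\]
and use the first identity.

The first two identities give $K_2=2E_*-X_1$. Since $y_2(0)=0$, the lowest odd level of the oscillator gives $K_2+X_2\ge3$. With the third identity and \eqref{encl}, we obtain
\begin{equation}\label{XK}
X_1\le E_*+\frac{E_*}{1+W_*^2}-\frac32\le\frac{15}{32},\qquad
X_1K_2\le X_1\Big(\frac94-X_1\Big)\le\frac{855}{1024}<\frac{108}{125}.
\end{equation}

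The sharp inequality $\|y\|_4^4\le3^{-1/2}\|y\|^3\|y'\|$ holds on $H^1(\mathbb R)$ \cite{Nagy}. Applied to $y_2$ extended by zero, it gives
\[
\Big(\int y_2^4\Big)^2\le\frac{K_2}3 .
\]
For $y_1$ we use the classical Carlson-type argument. For $a>0$, the Cauchy--Schwarz inequality gives
\[
a^2-X_1\le\int(a^2-x^2)_+\,y_1^2\le\Big(\frac{8a^5}{15}\int y_1^4\Big)^{1/2}.
\]
Taking $a^2=5X_1$ yields
\[
\Big(\int y_1^4\Big)^2\ge\frac{36}{125X_1}.
\]
By \eqref{XK}, this exceeds $K_2/3$. So \eqref{goal} holds, and $g>0$.

\subsection{Smooth and localized profiles}

Multiplication by $w_k-\sgn x$ tends to zero strongly on $L^2$. Since $\cX$ is compactly embedded in $L^2$, it tends to zero in norm as a map $\cX\to L^2$. So the resolvents converge in norm, locally uniformly for complex $W_0$.

For bounded real $W_0$, Lemma~\ref{high} keeps all high eigenvalues real and simple, uniformly in $k$. Each of the finitely many remaining simple eigenvalues stays simple, and hence real. By compactness, this settles every interval $0\le W_0\le W_*-\delta$. For $W_0$ near $W_*$, it settles all eigenvalues except the lowest two.

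The squared difference of these two is holomorphic in $W_0$ near $W_*$, and real for real $W_0$. For the step profile it equals $-4\sigma(W_0-W_*)+O((W_0-W_*)^2)$. For large $k$ it therefore has one simple real zero near $W_*$, and is positive to the left of that zero. This zero is the first threshold for $w_k$.

At this threshold, the Riesz projection of the double eigenvalue and its nilpotent part converge to those of the step profile. Hence $f_0$ and $f_1$ converge in $\cX$, up to a common sign. So $\sigma$ and $g$ remain positive, and Theorem~\ref{steep} is proved. \qed

\section{Physical interpretations}

In the broken phase, the symmetric GS and dipole branches join into the single family \eqref{sym}. To leading order, its GS part is $\nu<-\lambda$. Theorem~\ref{main} then gives the following weak-coupling diagram for $g>0$.

\begin{center}
\begin{tabular}{lccc}
\toprule
&$0<\Gamma/\lambda<\sqrt3$&$\sqrt3<\Gamma/\lambda<\sqrt7$&$\Gamma/\lambda>\sqrt7$\\
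\midrule
SBB creating a power imbalance&yes&no&no\\
Stable symmetric GS solitons&yes&no&no\\
Stable asymmetric solitons&yes&yes&no\\
Stable antisymmetric and twisted solitons&yes&yes&yes\\
\bottomrule
\end{tabular}
\end{center}

One might expect the nearly empty core of a strongly asymmetric soliton to inherit the linear instability. The reason it does not can be read off from \eqref{T0}. For $|\nu|\gg\lambda$, tunneling keeps the intensity of that core at $|a_2|^2\simeq4\lambda^2$, independently of $\nu$. Its diagonal entry in $T_0$ is then
\[
(\nu+\Omega)^2+\lambda^2+\Gamma^2-2|a_2|^2\simeq(\nu+\Omega)^2+\Gamma^2-7\lambda^2 .
\]
So the light supplied by the strong core keeps the frequencies of the weak core real up to $\Gamma^2=7\lambda^2$.

In a twisted soliton, one core has net gain and the other has net loss. A steady current between the cores balances them. The parameter $\theta$ is zero on this family, so it does not detect this kind of symmetry breaking.

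\section{Conclusions and discussions}

We have classified the small solitons of the dual-core system near a regular $\PT$ threshold. At weak coupling, Eq.~\eqref{Pcr} gives the function $P_{\rm cr}(W_0)$ sought in \cite{SMY} near the threshold, and shows where this curve ends. The survival of stable symmetric GS solitons in the broken phase is proved, with the sharp limit $\Gamma=\sqrt3\,\lambda$. Stable asymmetric solitons survive further, up to $\Gamma=\sqrt7\,\lambda$. Neither constant depends on the gain-loss profile.

Three limits of the analysis should be noted. First, stability here is spectral, and nonlinear stability is not claimed. Second, the constants $P_0$, $\nu_0$, $\lambda_0$ and the admissible range of $l$ are not explicit, so the results do not conflict with the computations of \cite{SMY} at $l=2$ and $\lambda\ge0.3$. Third, for profiles not covered by Theorem~\ref{steep}, including those with $l=2$, regularity and the sign of $g$ remain hypotheses. Both concern only the linear single-core operator. It would be useful to follow the two boundaries to finite coupling, and to find where the stable asymmetric region in the broken phase closes.

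\begin{thebibliography}{99}\small
\bibitem{Wright} E.~M. Wright, G.~I. Stegeman and S. Wabnitz, Solitary-wave decay and symmetry-breaking instabilities in two-mode fibers, Phys. Rev. A \textbf{40}, 4455 (1989).
\bibitem{Chen} Z. Chen, Y. Li, B.~A. Malomed and L. Salasnich, Spontaneous symmetry breaking of fundamental states, vortices, and dipoles in two- and one-dimensional linearly coupled traps with cubic self-attraction, arXiv:1708.09381.
\bibitem{Malomed} B.~A. Malomed, Solitons in optical couplers: introduction and perspectives, arXiv:2608.00696.
\bibitem{KKP} E. Kirr, P.~G. Kevrekidis and D.~E. Pelinovsky, Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with symmetric potentials, arXiv:1012.3921.
\bibitem{review} V.~V. Konotop, J. Yang and D.~A. Zezyulin, Nonlinear waves in $\PT$-symmetric systems, Rev. Mod. Phys. \textbf{88}, 035002 (2016).
\bibitem{Lumer} Y. Lumer, Y. Plotnik, M.~C. Rechtsman and M. Segev, Nonlinearly induced $\PT$ transition in photonic systems, Phys. Rev. Lett. \textbf{111}, 263901 (2013).
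\bibitem{SMY} J. Song, B.~A. Malomed and Z. Yan, Symmetry breaking bifurcations and excitations of solitons in linearly coupled NLS equations with $\PT$-symmetric potentials, arXiv:2309.16904.
\bibitem{NY} S. Nixon and J. Yang, Nonlinear wave dynamics near phase transition in $\PT$-symmetric localized potentials, arXiv:1506.04445.
\bibitem{ZK} D.~A. Zezyulin and V.~V. Konotop, Stationary modes and integrals of motion in nonlinear lattices with $\PT$-symmetric linear part, arXiv:1306.5286.
\bibitem{ZKK} D.~A. Zezyulin, Y.~V. Kartashov and V.~V. Konotop, Metastable two-component solitons near an exceptional point, arXiv:2104.15066.
\bibitem{LKM} K. Li, P.~G. Kevrekidis and B.~A. Malomed, Nonlinear modes and symmetries in linearly-coupled pairs of $\PT$-invariant dimers, arXiv:1312.3376.
\bibitem{DS} T. Dohnal and P. Siegl, Bifurcation of eigenvalues in nonlinear problems with antilinear symmetry, J. Math. Phys. \textbf{57}, 093502 (2016).
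\bibitem{Yang} J. Yang, Symmetry breaking of solitons in two-dimensional complex potentials, arXiv:1410.3039.
\bibitem{AM} J. Adduci and B. Mityagin, Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis, Cent. Eur. J. Math. \textbf{10}, 569 (2012).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, 1980).
\bibitem{DLMF} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\bibitem{Nagy} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, Acta Sci. Math. (Szeged) \textbf{10}, 64 (1941).
\end{thebibliography}

\end{document}
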